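\documentclass[aps,onecolumn,groupedaddress]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{property}{Property}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sech}{sech}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal multiphase quantum search for any given range of the fraction of target items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complementary-multiphase algorithm [arXiv:1806.03259] reaches any failure
probability $\eps$ with nearly Grover's number of iterations, provided that the
fraction $\lambda$ of target items is located in one of its prescribed ranges.
These ranges shrink as $\eps$ decreases. The fixed-point algorithm
[Phys. Rev. Lett. 113, 210501 (2014)] needs only a lower bound on $\lambda$, but
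it does not use an upper bound. In this paper we solve the problem for an
arbitrary range $a\le\lambda\le b$. We give a multiphase sequence whose number of
iterations is exactly the minimum over all quantum algorithms that must work for
every database size. We prove that this minimum equals
$\arcosh(\eps^{-1/2})/(2\Gamma)-1/2$, rounded up, plus at most
$\lceil1.79/\sqrt a\,\rceil$, where $\Gamma=\Gamma(a,b)$ is an explicit elliptic
integral. The bound holds for all $a$, $b$ and $\eps$. It has three consequences:
(1) for every $b<1$ the error exponent is strictly larger than that of the
fixed-point algorithm;
(2) with the same $k\ge2$ iterations, the worst-case success probability is
strictly larger than that of the complementary-multiphase algorithm on each of
its ranges; and
(3) with $\kappa/\sqrt\lambda$ iterations, the least number of ranges per octave
of small $\lambda$ grows as a power of $1/\eps$ with exponent about
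$0.331/\kappa$ for large $\kappa$, compared with $1/2$ at Grover's iteration count.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Grover's algorithm \cite{Grover} finds one of $M$ target items in a database of
$N$ items with about $\pi/(4\sqrt\lambda)$ iterations, where $\lambda=M/N$.
Its stopping time depends on $\lambda$, which is often known only roughly.
Li \emph{et al.}~\cite{Li} studied the case, which they call Case-KIGR, where
one can tell which of several given ranges contains $\lambda$. Their
complementary-multiphase algorithm uses $k$ iterations on
\begin{equation}
\varLambda_k=\Big[\sin^2\frac{\pi}{4k+2},\ \sin^2\frac{\pi}{4k-2}\Big),
\qquad k\ge1 .
\label{eq:Lambda}
\end{equation}
It subdivides $\varLambda_k$ and repeats one phase on each part. In this way it
reaches any failure probability $\eps>0$ with at most one iteration more than
Grover's algorithm.

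The cost of a small $\eps$ is then paid in knowledge of $\lambda$, since the
parts must have width of order $\sqrt\eps$ (Property~\ref{pr:Li} below).
A user usually does not choose how well $\lambda$ is known. This raises the
following question: given a range $[a,b]$ and an error $\eps$, what is the best
algorithm, and how many iterations does it need? Earlier work answers it at the
two extremes.

First, for $a=b$, the exact algorithms \cite{BHMT,Long} succeed with certainty,
and Long's uses $\lceil\pi/(4\arcsin\sqrt a)-1/2\rceil$ iterations. Their phases
depend on the precise value of $\lambda$.

Next, for $b=1$, the fixed-point algorithm of Yoder, Low and Chuang \cite{YLC}
has, after $k$ iterations, worst-case failure probability
\begin{equation}
\sech^2\big[(2k+1)\artanh\sqrt a\,\big].
\label{eq:YLC}
\end{equation}
Buhrman \emph{et al.}~\cite{BCWZ} had found the trade-off between error and
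queries up to constant factors, also under a one-sided promise.

Then, quantum signal processing \cite{LYC,GSLW} reduces the choice of phases to
the choice of a polynomial. Minimax design of such polynomials was proposed in
Ref.~\cite{LYC}, and numerical methods for the constrained problem are studied
in Ref.~\cite{Dong}. These methods can be applied to individual ranges, but we
know of no resulting formula for the cost of a two-sided range.

Finally, trial and error \cite{BBHT}, weakly measured loops \cite{Fang} and
Bayesian policies \cite{Gutoiu} cope with an uncertain $\lambda$ by allowing a
random running time. Here, as in Ref.~\cite{Li}, the number of iterations is
fixed in advance.

In this paper we answer the question for all $0<a<b\le1$ and $0<\eps<1$.
We construct an exactly optimal sequence, and we show that its number of
iterations $Q(a,b,\eps)$ satisfies
\begin{equation}
q\le Q(a,b,\eps)\le\Big\lceil q+\frac{1+\pi/4}{\sqrt a}\Big\rceil,
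\qquad
q=\frac{\arcosh(\eps^{-1/2})}{2\,\Gamma(a,b)}-\frac12 ,
\label{eq:main}
\end{equation}
with $\Gamma$ given by Eq.~(\ref{eq:Gamma}). The main difficulty is to make the
additive term independent of $b$ and $\eps$. We do this with a rounding theorem
that turns a continuous distribution of zeros into a polynomial at a bounded cost.

Section~\ref{sec:revisited} recalls the relation between search algorithms and
polynomials. Section~\ref{sec:algorithm} presents the algorithm and its optimal
parameters. Section~\ref{sec:performance} analyzes its success probability, its
number of iterations and the number of ranges. Section~\ref{sec:discussions}
compares it with earlier algorithms and techniques, and
Section~\ref{sec:conclusion} concludes. Proofs are in the appendices.

\section{Multiphase amplitude amplification revisited}\label{sec:revisited}

Let $f(x)=1$ mark the target items and let $|\psi\rangle$ be the uniform
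superposition of all items. The Grover iteration with arbitrary phases is
\begin{equation}
G(\phi,\varphi)=-\big[I-(1-e^{i\phi})|\psi\rangle\langle\psi|\big]S_f^\varphi,
\qquad S_f^\varphi|x\rangle=e^{i\varphi f(x)}|x\rangle .
\end{equation}
A multiphase sequence of length $k$ prepares and measures
\begin{equation}
G(\phi_k,\varphi_k)\cdots G(\phi_1,\varphi_1)|\psi\rangle .
\label{eq:sequence}
\end{equation}

We compare these sequences with all quantum algorithms that make at most $k$
queries and output an item. A query is any unitary
$\sum_x|x\rangle\langle x|\otimes U_{f(x)}$, where $U_0$ and $U_1$ are known and
may change from query to query. This covers $S_f^\varphi$ and the usual bit
oracle, so one iteration is one query. Ancillas, intermediate measurements and
randomness are allowed.

Throughout, $n=2k+1$. Let $\mathcal A_k$ be the set of real polynomials $F$ of
degree at most $n$ with
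\begin{equation}
F(0)=1,\qquad F(1)=0,\qquad 0\le F\le1\ \text{ on }[0,1].
\end{equation}
This set is compact. The next property collects what we need from the
polynomial method \cite{Beals} and from quantum signal processing
\cite{LYC,GSLW} (proof in Appendix~\ref{app:poly}).

\begin{property}\label{pr:poly}
(1) Let each item be a target independently with probability $\lambda$. Then the
failure probability of any $k$-query algorithm, as a function of $\lambda$,
belongs to $\mathcal A_k$.

(2) Suppose that $F(\lambda)=(1-\lambda)\prod_{j=1}^k(1-\lambda/z_j)^2$ with all
$z_j>0$, and that $F\le1$ on $[0,1]$. Then some multiphase sequence of length
$k$ fails with probability exactly $F(M/N)$, for all $M$ and $N$.
\end{property}

\section{Range-optimal multiphase search algorithm}\label{sec:algorithm}

The complementary-multiphase algorithm places one zero of the failure
probability in each range. With $k$ iterations there are $k$ zeros to place.
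We move as many of them into the range as possible, and use the others only to
keep the failure probability at most $1$ elsewhere.

\subsection{Model}

It costs little to treat several ranges at once. A \emph{requirement} is a step
function $W:[a,1]\to(0,1]$, $0<a<1$, whose steps have positive length. We write
$s$ for its number of jumps. At a jump, $W$ takes the smaller of the two adjacent
values. An algorithm \emph{meets} $W$ if it fails with probability at most
$W(M/N)$ on every database with $M/N\ge a$. Let $Q(W)$ be the least $k$ such
that, for every $N$, some $k$-query algorithm meets $W$. A single range
corresponds to
\begin{equation}
W(\lambda)=\begin{cases}\eps,& a\le\lambda\le b,\\ 1,& b<\lambda\le1,\end{cases}
\label{eq:window}
\end{equation}
which has $s\le1$. In this case we write $Q(a,b,\eps)$ for $Q(W)$.

Among real polynomials $p$ of degree at most $k$, let $p_k$ solve
\begin{equation}
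\text{maximize } p(0)\quad\text{subject to}\quad
\sqrt{1-\lambda}\,|p(\lambda)|\le\sqrt{W(\lambda)}\ \text{ for }a\le\lambda\le1,
\label{eq:LP}
\end{equation}
and put $E_k(\lambda)=(1-\lambda)p_k(\lambda)^2$. This is a linear program in the
$k+1$ coefficients of $p$. The algorithm is as follows.

Step 1: From the known range and the desired error, form $W$. Take the least $k$
with $E_k(0)\ge1$.

Step 2: Use Property~\ref{pr:poly}(2) to obtain the phases of the curve
$E_k(\lambda)/E_k(0)$.

Step 3: Prepare $|\psi\rangle$ and apply the sequence (\ref{eq:sequence}).

Step 4: Measure, and output the item found.

Steps 1 and 2 are classical and make no queries.

\subsection{Optimal parameters}

First, the curve in Step 2 has the required form. This is a case of Chebyshev's
alternation theorem for semicontinuous weights \cite{CSZw}, and we include the
short proof in Appendix~\ref{app:alt}.

\begin{property}\label{pr:alt}
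There are points $a\le t_0<z_1<t_1<\dots<z_k<t_k<1$ such that
\begin{equation}
E_k(t_j)=W(t_j)\quad(0\le j\le k),\qquad
E_k(\lambda)=E_k(0)(1-\lambda)\prod_{j=1}^k\Big(1-\frac{\lambda}{z_j}\Big)^2 .
\end{equation}
\end{property}

Secondly, restricting to such curves loses nothing (proof in
Appendix~\ref{app:exact}).

\begin{theorem}\label{th:exact}
The following are equivalent:
(i) $Q(W)\le k$;
(ii) some $F\in\mathcal A_k$ satisfies $F\le W$ on $[a,1]$;
(iii) $E_k(0)\ge1$.
The algorithm above meets $W$ with exactly $Q(W)$ iterations. If $E_k(0)=1$, then
$E_k$ is the only polynomial satisfying (ii).
\end{theorem}

Lastly, we need to know at which $k$ Step 1 stops. If $E_k(0)\ge1$, the counting
measure $\mu$ of the zeros of $E_k$ has mass $n$ and satisfies
\begin{equation}
V(z):=\int\ln\Big|1-\frac zt\Big|\,d\mu(t)\le\ln W(z)\qquad(a\le z\le1).
\label{eq:relaxed}
\end{equation}
The following rounding theorem is a converse in which $\mu$ need not consist of
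point masses (proof in Appendix~\ref{app:round}).

\begin{theorem}\label{th:round}
Let $\mu$ be a positive measure on $[a,1]$, of total mass $\nu$, that satisfies
Eq.~(\ref{eq:relaxed}). Then $E_k(0)\ge1$ whenever
\begin{equation}
2k+1\ge\nu+\frac{2s+\pi/2}{\sqrt a}.
\label{eq:round}
\end{equation}
\end{theorem}

The additive term depends neither on the heights of the steps of $W$ nor on the
positions of its jumps.

\section{Analysis of performance}\label{sec:performance}

\subsection{Success probability}

From now on $W$ is given by Eq.~(\ref{eq:window}), with $0<a<b\le1$. By
Theorem~\ref{th:exact}, the least failure probability that $k$ queries can
guarantee on $[a,b]$ is
\begin{equation}
\eps_k(a,b)=\min_{F\in\mathcal A_k}\ \max_{a\le\lambda\le b}F(\lambda),
\end{equation}
and it is attained by a multiphase sequence. To estimate it, define for
$b\le c\le1$
\begin{equation}
\rho(\lambda)=\sqrt{\Big|\frac{c-\lambda}{1-\lambda}\Big|},\qquad
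A(c)=\int_0^a\frac{\rho(\lambda)\,d\lambda}{\sqrt{(a-\lambda)(b-\lambda)}},\qquad
B(c)=\int_b^c\frac{\rho(\lambda)\,d\lambda}{\sqrt{(\lambda-a)(\lambda-b)}} .
\end{equation}
If $a+b\ge1$, take $c=1$. Otherwise take the root $c\in(b,1)$ of $A(c)=B(c)$.
Set
\begin{equation}
\Gamma(a,b)=\tfrac12A(c),\qquad \ell=\artanh\sqrt{a/b}.
\label{eq:Gamma}
\end{equation}
The rate $\Gamma$ has the following properties (proof in
Appendix~\ref{app:Gamma}).

\begin{property}\label{pr:Gamma}
(1) For $a+b<1$ the root $c$ exists and is unique. For $a+b\ge1$ we have
$\Gamma=\ell$.

(2) Always $\sqrt b\,\ell\le\Gamma\le2\sqrt b\,\ell$. In particular,
$\Gamma>\artanh\sqrt a$ whenever $b<1$.

(3) If $b\to0$ and $b/a\to1$, then $\Gamma/(\sqrt b\,\ell)\to1/\sigma$. Here
$\sigma=1/\sinh y_0\approx0.6627$ is the Laplace limit, and $y_0>0$ solves
$y_0\tanh y_0=1$.
\end{property}

Our main result is the following (proof in Appendix~\ref{app:main}).

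\begin{theorem}\label{th:main}
For all $0<a<b\le1$ and $k\ge0$,
\begin{equation}
\sech^2\big[(2k+1)\Gamma\big]\ \le\ \eps_k(a,b)\ \le\
\exp\Big[-2\Gamma\Big(2k+1-\frac{2+\pi/2}{\sqrt a}\Big)\Big].
\label{eq:error}
\end{equation}
\end{theorem}

For a fixed range, the optimal failure probability is therefore
$\Theta(e^{-4\Gamma k})$. For $b=1$ the lower bound is exactly
Eq.~(\ref{eq:YLC}), so the fixed-point algorithm is the case $b=1$ of ours.

\subsection{Number of iterations}

We have $Q(a,b,\eps)\le k$ if and only if $\eps_k(a,b)\le\eps$. Hence
Eq.~(\ref{eq:error}) gives
\begin{equation}
\frac{\arcosh(\eps^{-1/2})}{2\Gamma}-\frac12\ \le\ Q(a,b,\eps)\ \le\
\Big\lceil\frac{\ln(1/\eps)}{4\Gamma}+\frac{1+\pi/4}{\sqrt a}-\frac12\Big\rceil .
\label{eq:count}
\end{equation}
Since $\ln x\le\arcosh x$ for $x\ge1$, Eq.~(\ref{eq:main}) follows.

An additive term of order $1/\sqrt a$ is unavoidable. Indeed, $\Gamma\to\infty$
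as $b\downarrow a$. On the other hand, Markov's inequality gives $|F'|\le n^2$ on
$[0,1]$ for $F\in\mathcal A_k$, so $F(a)\le1/2$ forces $n\ge1/\sqrt{2a}$.
Now $x^{-1}\artanh x$ is within constant factors of $\ln[2+x^2/(1-x^2)]$ on
$(0,1)$. With Property~\ref{pr:Gamma}(2), we obtain for $\eps\le1/2$
\begin{equation}
Q(a,b,\eps)+1=\Theta\bigg(\frac1{\sqrt a}
\bigg[1+\frac{\ln(1/\eps)}{\ln\big(2+\frac a{b-a}\big)}\bigg]\bigg),
\end{equation}
with absolute constants.

The lower bound also has a version for one fixed $N$. Let $\eps<1/2$ and
$d=\sqrt{3b\ln(2/\eps)/N}$, and suppose that $2d<b-a$. For
$\lambda\in[a+d,b-d]$, Bernstein's inequality shows that a random database as in
Property~\ref{pr:poly}(1) has $M/N\notin[a,b]$ with probability at most
$2e^{-Nd^2/(3b)}=\eps$. So any $k$-query algorithm with error $\eps$ on $[a,b]$
for this $N$ has $\eps_k(a+d,b-d)\le2\eps$, and hence
\begin{equation}
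2k+1\ge\frac{\arcosh\big[(2\eps)^{-1/2}\big]}{\Gamma(a+d,b-d)} .
\label{eq:finite}
\end{equation}

\subsection{Number of ranges}

We now return to Case-KIGR, and first keep the iteration count of
Ref.~\cite{Li}. The phases selected there all lie in $(0,\pi)$. The following is
proved in Appendix~\ref{app:Li}.

\begin{property}\label{pr:Li}
(1) Let $k\ge2$ and $0<\phi<\pi$, and let $[a,b]$ lie in the closure of
$\varLambda_k$. The largest failure probability of $G(\phi,\phi)^k$ on $[a,b]$ is
strictly greater than $\eps_k(a,b)$.

(2) Fix $k\ge5$ and a closed interval $\varLambda\subset\varLambda_k$ of positive
length. As $\eps\to0$, the least number of ranges $[a,b]\subset\varLambda$ with
$\eps_k(a,b)\le\eps$ that cover $\varLambda$ is $\Theta(\eps^{-1/2})$.
\end{property}

Thus our algorithm improves on that of Ref.~\cite{Li} on every range with
$k\ge2$. For $k\ge5$, however, no algorithm with that iteration count avoids
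order $\eps^{-1/2}$ ranges. Allowing a constant factor more iterations changes
the exponent (proof in Appendix~\ref{app:ranges}).

\begin{theorem}\label{th:ranges}
(1) Let $r>0$, and divide $(0,1]$ into ranges with $b/a=1+4\eps^{1/(2r)}$.
On every range,
\begin{equation}
Q(a,b,\eps)\le\frac{r+1+\pi/4}{\sqrt a}+\frac12 .
\end{equation}

(2) Fix $\kappa>1+\pi/4$. Let $R$ be the least number of ranges $[a,b]$, with
union $[\lambda_0,2\lambda_0]$, that all satisfy $Q(a,b,\eps)\le\kappa/\sqrt b$.
As $\eps\to0$ and $\lambda_0\to0$,
\begin{equation}
\frac{\sigma}{2\kappa}-o(1)\ \le\ \frac{\ln R}{\ln(1/\eps)}\ \le\
\frac{\sigma}{2\kappa-2-\pi/2}+o(1).
\end{equation}
\end{theorem}

For large $\kappa$, the number of bits that must be known about $\lambda$ within
an octave, multiplied by $\kappa$, is therefore about $0.331\log_2(1/\eps)$.

\section{Discussions}\label{sec:discussions}

Table~\ref{tab:compare} compares the algorithms by the knowledge of $\lambda$
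that they need.

\begin{table}[h]
\caption{Search algorithms with a fixed number of iterations.}
\label{tab:compare}
\begin{tabular}{llll}
\hline\hline
Algorithm & Knowledge of $\lambda$ & Failure & Iterations\\
\hline
Long \cite{Long} & exact value & $0$ &
$\lceil\pi/(4\arcsin\sqrt\lambda)-1/2\rceil$\\
Li \emph{et al.} \cite{Li} & a prescribed range, shrinking with $\eps$\quad &
$\le\eps$ & $k$ on $\varLambda_k$\\
Yoder \emph{et al.} \cite{YLC}\quad & $\lambda\ge a$ & $\le\eps$ &
$\lceil\arcosh(\eps^{-1/2})/(2\artanh\sqrt a)-1/2\rceil$\\
This paper & any range $[a,b]$ & $\le\eps$ & the minimum, Eq.~(\ref{eq:main})\\
\hline\hline
\end{tabular}
\end{table}

Firstly, compared with Ref.~\cite{Li}, the ranges are now arbitrary. On the
ranges chosen there, our algorithm never needs more iterations, by
Theorem~\ref{th:exact}, and it has a strictly smaller error at equal $k\ge2$.

Secondly, compared with Ref.~\cite{YLC}, any upper bound $b<1$ saves a constant
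fraction of the iterations as $\eps\to0$. The ratio of the two counts tends to
$\artanh\sqrt a/\Gamma<1$. For $b=1.1a$, Property~\ref{pr:Gamma}(2) gives
$\Gamma>1.95\sqrt a$, so for small $a$ the count is reduced by at least $48\%$ in
this limit. The gain also appears at finite error. For $b=1.01a$ we have
$\Gamma>3\sqrt a$, and for $\eps=10^{-12}$ Eq.~(\ref{eq:count}) gives at most
$4.1/\sqrt a+1/2$ iterations. The fixed-point algorithm needs about
$7.25/\sqrt a$ when $a$ is small.

Thirdly, several ideas in the proofs come from approximation theory. The lower
bound in Theorem~\ref{th:main} is a Bernstein--Walsh argument with an external
field \cite{ST}. Comparing an alternating polynomial with a potential, and paying
one Green function for each zero in a gap, follows Christiansen, Simon and
Zinchenko \cite{CSZ1,CSZ5,CSZw}. The auxiliary function in
Appendix~\ref{app:round} was suggested by the comb representation of real
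polynomials, surveyed in Ref.~\cite{EY}. Beckermann and Helart \cite{BH} proved
that the weighted Bernstein--Walsh inequality is sharp up to a universal constant
for certain fields that are themselves potentials. Our weight instead has a jump
whose ratio is exponentially large in the degree. Theorem~\ref{th:round} supplies
a bound that is uniform in this jump.

Finally, we note the limits of the result. The phases come from
Eq.~(\ref{eq:LP}) and are not given in closed form. We do not claim that the
constant $1+\pi/4$ is optimal. Exact optimality refers to algorithms for all $N$,
and for one fixed $N$ we prove only Eq.~(\ref{eq:finite}). If only a bit oracle is
available, the direct implementation of $S_f^\varphi$ uses it twice, for our
algorithm and for those in Table~\ref{tab:compare} alike.

\section{Conclusion}\label{sec:conclusion}

We have given an optimal search algorithm for the case where the fraction of
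target items lies in an arbitrary known range. Its failure probability decays as
$e^{-4\Gamma k}$ with an explicit rate $\Gamma$, and its number of iterations is
determined up to about $1.79/\sqrt a$ for every range and every error. It improves
on the complementary-multiphase algorithm on that algorithm's own ranges, and on
the fixed-point algorithm whenever an upper bound on $\lambda$ is available and
the error is small. It also yields the trade-off between iterations and the number
of ranges. It remains open to find the best additive constant, and to treat ranges
that contain only a few integer values of $M$.

\appendix

\section{Proof of Property \ref{pr:poly}}\label{app:poly}

(1) Defer all measurements to the end. The entries of a query are affine in the
bits $f(x)$. Hence the probability $\pi_x(f)$ of output $x$ is a polynomial of
degree at most $2k$ in these bits. The failure probability
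$\sum_x[1-f(x)]\pi_x(f)$ has degree at most $n$. After multilinear reduction, a
monomial of degree $j$ has expectation $\lambda^j$. The average is a probability
for $0\le\lambda\le1$. It equals $1$ at $\lambda=0$ and $0$ at $\lambda=1$.

(2) We use the following case of Theorems 3 and 4 of Ref.~\cite{GSLW}. Let $n$ be
odd, and let $P$ be an odd polynomial of degree at most $n$, with $|P|\le1$ on
$[-1,1]$ and $|P(x)|\ge1$ for real $|x|\ge1$. Then there are real
$\vartheta_0,\dots,\vartheta_n$ such that, for all $\theta\in[0,\pi]$, the
upper-left entry of
\begin{equation}
e^{i\vartheta_0Z}\prod_{j=1}^n\big(e^{i\theta X}e^{i\vartheta_jZ}\big)
\label{eq:qsp}
\end{equation}
is $P(\cos\theta)$, where $X$ and $Z$ are Pauli matrices.

The polynomial $P(x)=x\prod_j[1-(1-x^2)/z_j]$ satisfies these conditions, because
$P(x)^2=F(1-x^2)$ and every bracket is at least $1$ for $|x|\ge1$.
Let $\lambda=\sin^2\theta$ with $0<\lambda<1$. Let $|\beta\rangle$ and
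$|\alpha\rangle$ be the uniform superpositions of nontarget and target items.
In this basis put
\begin{equation}
U=\begin{pmatrix}\cos\theta&\sin\theta\\ \sin\theta&-\cos\theta\end{pmatrix}.
\end{equation}
Then $|\psi\rangle=U|\beta\rangle$ and
$G(\phi,\varphi)=-U\,{\rm diag}(e^{i\phi},1)\,U\,{\rm diag}(1,e^{i\varphi})$.
So Eq.~(\ref{eq:sequence}) applies to $|\beta\rangle$ a product of $n$ factors
$U$, separated by diagonal unitaries that are arbitrary up to global phases.
Since $e^{i\theta X}=ie^{-i\pi Z/4}Ue^{-i\pi Z/4}$, the product (\ref{eq:qsp}) has
the same form, apart from two outer diagonal factors. These do not change the
modulus of the upper-left entry. The failure probability is therefore
$P(\cos\theta)^2=F(\lambda)$. The cases $\lambda=0,1$ are immediate.
$\hfill\blacksquare$

\section{Proof of Property \ref{pr:alt}}\label{app:alt}

The weight $w=\sqrt{(1-\lambda)/W}$ is upper semicontinuous on $[a,1]$ and
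positive except at $1$. So $\|p\|=\max w|p|$ is a norm, and Eq.~(\ref{eq:LP}) has
a maximizer $p_k$, with $p_k(0)>0$ and $\|p_k\|=1$. The sets
$X_\pm=\{wp_k=\pm1\}$ are compact and disjoint, and they do not contain $1$.

Suppose that $X_+\cup X_-$ has no $k+1$ points at which $p_k$ alternates in sign.
Then some polynomial $u$ of degree at most $k-1$ has the sign of $p_k$ on this
set. Consider $p_k-\eta\lambda u$ for small $\eta>0$. On a small neighborhood of
$X_+\cup X_-$, its modulus is at most $|p_k|$ times a constant less than $1$.
Outside that neighborhood, $w|p_k|$ is bounded away from $1$. Hence
$\|p_k-\eta\lambda u\|<1$, while the value at $0$ is unchanged. Rescaling
contradicts maximality.

So alternation points $t_0<\dots<t_k$ exist. Between consecutive ones lies a zero
$z_j$, and these are all the zeros of $p_k$. $\hfill\blacksquare$

\section{Proof of Theorem \ref{th:exact}}\label{app:exact}

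(i)$\Rightarrow$(ii). For each $N$, Property~\ref{pr:poly}(1) gives
$F_N\in\mathcal A_k$. If $\lambda$ is interior to a step of $W$, the law of large
numbers gives $F_N(\lambda)\le W(\lambda)+o(1)$. A subsequence converges to some
$F\in\mathcal A_k$. Then $F\le W$ inside every step, and at their endpoints by
continuity.

(ii)$\Rightarrow$(iii). Write $F=(1-\lambda)T$, where $\deg T\le2k$. Denote the
points $t_0<z_1<\dots<t_k$ by $y_0<\dots<y_{2k}$. Lagrange interpolation gives
\begin{equation}
E_k(0)-1=\sum_{i=0}^{2k}L_i\big[p_k(y_i)^2-T(y_i)\big],\qquad
L_i=\prod_{j\ne i}\frac{y_j}{y_j-y_i}.
\end{equation}
The sign of $L_i$ is $(-1)^i$. For even $i$ the bracket is nonnegative, since
$F\le W=E_k$ at $t_j$. For odd $i$ it is nonpositive, since $F\ge0=E_k$ at $z_j$.
Thus $E_k(0)\ge1$. If equality holds, all the brackets vanish and $F=E_k$.

(iii)$\Rightarrow$(i). The curve $E_k/E_k(0)$ is at most $W$ on $[a,1]$. On
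$[0,a]$ it decreases from $1$, because all its zeros exceed $a$.
Property~\ref{pr:poly}(2) realizes it with $k$ iterations, for all $N$.
$\hfill\blacksquare$

\section{Proof of Theorem \ref{th:round}}\label{app:round}

Write $E=E_k$. We remove the singularities of $\ln|E|$ at all but at most $s$ of
its zeros, at a total cost $\pi$, and then apply the minimum principle. We use
standard facts on Green functions and superharmonic functions \cite{Ransford}.

\emph{An auxiliary function.} For $w=r^2e^{2iy}$ with $r\ge0$ and $0\le y<\pi$,
define
\begin{equation}
\Phi(w)=\begin{cases}
2\arctan\dfrac{2r\sin y}{1-r^2},& r<1,\\[2mm]
\pi+\ln|w|,& r\ge1 .
\end{cases}
\end{equation}
Clearly $\Phi\ge0$. In the unit disc slit along $[0,1)$, it equals
$2\arg[(1+\sqrt w)/(1-\sqrt w)]$ with ${\rm Im}\sqrt w>0$, so it is harmonic
there. It is also harmonic for $|w|>1$. Across the unit circle, away from $w=1$,
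it is continuous, and $\partial\Phi/\partial r$ drops from $2/\sin y$ inside to
$2$ outside. Hence $\Phi$ is superharmonic on $\mathbb C\setminus[0,1]$.

\emph{Regular and exceptional segments.} For $1\le j\le k$, let
$J_j=[t_{j-1},t_j]$ and $S_j=\{t_{j-1}<{\rm Re}\,z<t_j\}$. Also let
$J_{k+1}=[t_k,1]$, $S_{k+1}=\{{\rm Re}\,z>t_k\}$ and $z_{k+1}=1$. Call $j$
\emph{regular} if $W$ has a constant value $W_j$ on $J_j$, and
\emph{exceptional} otherwise. An exceptional segment contains a jump together with
a one-sided neighborhood of it on the side where $W$ is larger. Only one segment
can do so for a given jump. So there are at most $s$ exceptional indices.

By Eq.~(\ref{eq:round}), $k>s$. The union $K\subset[a,1]$ of the regular segments
is therefore nonempty, and it contains no exceptional $z_j$. Let
$D=(\mathbb C\cup\{\infty\})\setminus K$, and let $\mathcal G(z,\zeta)$ be the
Green function of $D$.

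All zeros of $E$ are real, so $|E(t+iy)|$ increases strictly with $|y|$ for real
$t$. If $j$ is regular, it follows that $|E|\ge W_j$ on the boundary of $S_j$,
with strict inequality off the real axis. We claim that
\begin{equation}
E(z)\notin[0,W_j]\qquad\text{for }z\in S_j\setminus J_j .
\label{eq:avoid}
\end{equation}
Let $0\le w<W_j$. By Rouch\'e's theorem on a large rectangle cut from $S_j$, the
function $E-w$ has as many zeros in $S_j$ as $E$. That number is two if $j\le k$,
and one if $j=k+1$. The intermediate value theorem places all of them in $J_j$.
The value $W_j$ is then excluded on the open set $S_j\setminus J_j$ by the open
mapping theorem. This proves Eq.~(\ref{eq:avoid}).

\emph{Patching.} On $\mathbb C\setminus K$ define
\begin{equation}
\Psi(z)=\begin{cases}
\ln W_j+\Phi\big(E(z)/W_j\big),& z\in S_j,\ j\text{ regular},\\
\pi+\ln|E(z)|,&\text{otherwise}.
\end{cases}
\end{equation}
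The two expressions agree where $|E|\ge W_j$. In particular they agree near the
nonreal boundary points of a regular strip, and near $\infty$. The real boundary
points of a regular strip belong to $K$. By Eq.~(\ref{eq:avoid}), $\Psi$ is thus
superharmonic on $\mathbb C\setminus K$, except at the exceptional $z_j$, where
$E$ has a zero of order at most two. Moreover, $\Phi\ge0$ and $E(t_j)=W(t_j)$ give
\begin{equation}
\liminf_{z\to t}\Psi(z)\ge\ln W(t)\qquad(t\in K).
\label{eq:boundary}
\end{equation}

Now consider
\begin{equation}
\Xi(z)=\Psi(z)+2\sum_{j\ \rm exceptional}\mathcal G(z,z_j)-V(z)
-(n-\nu)\,\mathcal G(z,\infty).
\end{equation}
The sum compensates the singularities of $\Psi$, and $-V$ is superharmonic. Near
$\infty$ the multiples of $\ln|z|$ cancel, so $\Xi$ is bounded and harmonic there.
Thus $\Xi$ extends to a superharmonic function on $D$. The Green functions vanish
on $K$, and $V$ is upper semicontinuous. So Eqs.~(\ref{eq:relaxed}) and
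(\ref{eq:boundary}) give $\liminf\Xi\ge0$ on $K$. By the minimum principle,
$\Xi(0)\ge0$. Since $V(0)=0$ and $0$ lies in no strip, this reads
\begin{equation}
\ln E(0)\ge(n-\nu)\,\mathcal G(0,\infty)
-2\sum_{j\ \rm exceptional}\mathcal G(0,z_j)-\pi .
\label{eq:key}
\end{equation}

\emph{Two estimates of Green functions.} Since $K\subset[a,1]$, comparison with
the Green function of the complement of $[a,1]$ gives
\begin{equation}
\mathcal G(0,\infty)\ge2\artanh\sqrt a\ge2\sqrt a .
\label{eq:green1}
\end{equation}
Next we show that
\begin{equation}
\mathcal G(0,\zeta)\le\mathcal G(0,\infty)/\sqrt a
\qquad\text{for }\zeta\in[a,1]\setminus K .
\label{eq:green2}
\end{equation}
The function $h(w)=\mathcal G(1/w,0)$ is the Green function, with pole at
$\infty$, of the complement of $K'=\{1/t:t\in K\}\subset[1,\infty)$. Hence
$h(w)=\int\ln|w-v|\,d\omega(v)+{\rm const}$, with $\omega$ a probability measure
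on $K'$. Put $w_*=1/\zeta\ge1$. For $v\ge1$ we have $|w_*-v|\le v+w_*-1$, and so
$h(w_*)\le h(1-w_*)$.

The function $h$ is positive and harmonic on $\mathbb C\setminus[1,\infty)$.
The map $w\mapsto\sqrt{1-w}$ takes this domain conformally onto the right
half-plane. It sends $0$ to $1$ and $1-w_*$ to $\sqrt{w_*}$. Harnack's inequality
in the half-plane gives $h(1-w_*)\le\sqrt{w_*}\,h(0)$. As $w_*\le1/a$ and
$\mathcal G$ is symmetric, Eq.~(\ref{eq:green2}) follows.

Finally, Eqs.~(\ref{eq:key})--(\ref{eq:green2}) and (\ref{eq:round}) give
\begin{equation}
\ln E(0)\ge\Big(n-\nu-\frac{2s}{\sqrt a}\Big)\mathcal G(0,\infty)-\pi
\ge\frac{\pi}{2\sqrt a}\cdot2\sqrt a-\pi=0 .
\end{equation}
$\hfill\blacksquare$

\section{Proof of Property \ref{pr:Gamma}}\label{app:Gamma}

Put $m=(a+b)/2$ and $e=(b-a)/2$. In terms of $u=|\lambda-m|$,
\begin{equation}
A(c)=\int_e^m\frac{\rho(m-u)\,du}{\sqrt{u^2-e^2}},\qquad
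B(c)=\int_e^{c-m}\frac{\rho(m+u)\,du}{\sqrt{u^2-e^2}},\qquad
\int_e^m\frac{du}{\sqrt{u^2-e^2}}=2\ell .
\label{eq:AB}
\end{equation}

(1) The ratio $(c-\lambda)/(c-m)$ decreases with $c$ if $\lambda<m$, and increases
with $c$ if $\lambda>m$. So $B/A$ is continuous and strictly increasing in $c$,
and it vanishes at $c=b$. At $c=1$ we have $\rho=1$, so $A(1)=2\ell$, and
$B(1)-A(1)$ has the sign of $1-a-b$. This proves (1).

(2) If $a+b\ge1$, the two-sided bound follows from $\Gamma=\ell$ and $b>1/2$.
Let $a+b<1$. We show that the root satisfies
\begin{equation}
2m<c<4m .
\label{eq:cbounds}
\end{equation}
At the trial value $c=2m$, the two integrals have the same limits and $\rho$ is
strictly decreasing. Thus $B<A$, which gives the first inequality.

The second is trivial if $4m\ge1$. Otherwise take the trial value $c=4m$. We have
$1-\lambda\ge1-m$ in $A$ and $1-\lambda\le1-m$ in $B$. Therefore
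\begin{equation}
\sqrt{1-m}\,(B-A)\ge\int_m^{3m}\frac{\sqrt{3m-u}\,du}{\sqrt{u^2-e^2}}
-\int_e^m\frac{\sqrt{3m+u}-\sqrt{3m-u}}{\sqrt{u^2-e^2}}\,du .
\end{equation}
The first denominator is at most $3m$, so the first integral is at least
$(4\sqrt2/9)\sqrt m$. The second numerator is at most $(2-\sqrt2)u/\sqrt m$, so
the second integral is at most $(2-\sqrt2)\sqrt m$. Since $4\sqrt2/9>2-\sqrt2$, we
get $B>A$. This proves Eq.~(\ref{eq:cbounds}).

On $[0,a]$ it follows that $b<(c-a)/(1-a)\le\rho^2\le c<4b$. By
Eq.~(\ref{eq:AB}), $\sqrt b\,\ell\le\Gamma\le2\sqrt b\,\ell$. The last assertion
of (2) holds because $x^{-1}\artanh x$ is strictly increasing.

(3) Put $\gamma=(c-m)/m\in(1,3)$ and $\delta=e/m$, and let
\begin{equation}
\tau(v)=\frac{\rho(m+mv)}{\sqrt m}=\sqrt{\frac{\gamma-v}{1-m-mv}} .
\end{equation}
Here $m\to0$ and $\delta\to0$. The equation $A=B$ becomes
\begin{equation}
\int_\delta^1\frac{\tau(-v)-\tau(v)}{\sqrt{v^2-\delta^2}}\,dv
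=\int_1^\gamma\frac{\tau(v)\,dv}{\sqrt{v^2-\delta^2}} .
\end{equation}
The numerator on the left is $O(v)$ uniformly. After the substitution
$y=\sqrt{v^2-\delta^2}$ on that side, dominated convergence applies. Every limit
point $\gamma_*$ of $\gamma$ therefore satisfies
\begin{equation}
0={\rm p.v.}\!\int_{-1}^{\gamma_*}\frac{\sqrt{\gamma_*-v}}{v}\,dv
=2\sqrt{\gamma_*}\,\arsinh\sqrt{\gamma_*}-2\sqrt{\gamma_*+1}.
\end{equation}
Writing $\sqrt{\gamma_*}=\sinh y_0$ gives $y_0\tanh y_0=1$. Hence
$\sqrt\gamma\to1/\sigma$.

Now $\Gamma/(\sqrt m\,\ell)$ is the mean of $\tau(-v)$ with respect to
$dv/\sqrt{v^2-\delta^2}$ on $[\delta,1]$. The mass $2\ell$ of this measure tends
to infinity, while its mass outside any fixed neighborhood of $0$ stays bounded.
So the mean tends to $1/\sigma$. Since $m/b\to1$, (3) follows.
$\hfill\blacksquare$

\section{Proof of Theorem \ref{th:main}}\label{app:main}

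\emph{The potential.} Let $S=[a,b]\cup[c,1]$ if $c<1$, and $S=[a,b]$ if $c=1$.
Off $S$, take the branch of
\begin{equation}
C(z)=\sqrt{\frac{z-c}{(z-a)(z-b)(z-1)}}
\end{equation}
that behaves as $1/z$ at infinity. Its boundary value from the upper half-plane is
$-i|C|$ on $S$. It is negative on $(-\infty,a)$ and positive on $(b,c)$. By
Cauchy's formula,
\begin{equation}
C(z)=\int_S\frac{d\mu_0(t)}{z-t},\qquad d\mu_0=\frac{|C(t)|}{\pi}\,dt ,
\end{equation}
and the behavior at infinity shows that $\mu_0$ is a probability measure.

The potential $g(z)=\int\ln|1-z/t|\,d\mu_0(t)$ is continuous and subharmonic, and
it is harmonic off $S$. Along the real axis its derivative is ${\rm Re}\,C$. So
$g$ is constant on each interval of $S$, decreases by $A(c)$ over $[0,a]$, and
increases by $B(c)$ over $[b,c]$. We have $B(c)=A(c)$ if $c<1$, and
$B(c)\le A(c)$ if $c=1$. Consequently
\begin{equation}
g(0)=0,\qquad g=-2\Gamma\ \text{ on }[a,b],\qquad g\le0\ \text{ on }[b,1],
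\qquad g=0\ \text{ on }S\setminus[a,b].
\label{eq:g}
\end{equation}

\emph{Upper bound.} Put $\nu=n-(2+\pi/2)/\sqrt a$. If $\nu\le0$ there is nothing
to prove. Otherwise let $\eps=e^{-2\Gamma\nu}$. By Eq.~(\ref{eq:g}), the measure
$\nu\mu_0$ satisfies Eq.~(\ref{eq:relaxed}) for the requirement
(\ref{eq:window}). Theorems~\ref{th:round} and \ref{th:exact} give
$\eps_k(a,b)\le\eps$.

\emph{Lower bound.} Let $F\in\mathcal A_k$ satisfy $F\le\eps$ on $[a,b]$, where
$0<\eps<1$. Let $h$ be the Green function of the complement of $[0,\eps]$ with
pole at $\infty$, extended by zero. It is continuous and subharmonic, and it is
nondecreasing on $[0,1]$. Moreover,
\begin{equation}
h(1)=\arcosh(2/\eps-1)=2\arcosh(\eps^{-1/2}).
\end{equation}
Consider $u(z)=h(F(z))-h(1)-ng(z)$. It is subharmonic off $S$. It is bounded above
near $\infty$ because $\deg F\le n$, so it extends subharmonically to $\infty$.
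By Eq.~(\ref{eq:g}),
\begin{equation}
u(0)=0,\qquad u=2n\Gamma-h(1)\ \text{ on }[a,b],\qquad
u\le0\ \text{ on }S\setminus[a,b].
\end{equation}
Suppose that $2n\Gamma<h(1)$. Then $u\le0$ on $S$, and $u$ attains the value $0$
at an interior point of the connected complement of $S$. By the maximum principle
$u$ vanishes identically there. By continuity it vanishes on $[a,b]$, which is a
contradiction. Thus $n\Gamma\ge\arcosh(\eps^{-1/2})$, that is,
$\eps\ge\sech^2(n\Gamma)$. $\hfill\blacksquare$

\section{Proof of Property \ref{pr:Li}}\label{app:Li}

The success probability of $G(\phi,\phi)^k$ given in Ref.~\cite{Li} is equivalent
to the failure curve
\begin{equation}
F_\phi(\lambda)=\frac{(1-\lambda)\cos^2(n\chi)}{1-\lambda\sin^2(\phi/2)},
\qquad \sin\chi=\sqrt\lambda\,\sin(\phi/2).
\end{equation}
It belongs to $\mathcal A_k$.

(1) Take $\eps=\eps_k(a,b)$ in Eq.~(\ref{eq:window}). By Theorem~\ref{th:exact},
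$E_k(0)\ge1$. Equality holds, since otherwise $E_k/E_k(0)$ would have a smaller
error. So $E_k$ is the only optimal curve.

Suppose that $F_\phi=E_k$. For $\phi<\pi$ we have $F_\phi<1$ on $(0,1]$. All the
points $t_j$ of Property~\ref{pr:alt} then lie in $[a,b]$, so $F_\phi$ has
$k\ge2$ distinct zeros there. But its second zero is at least
$\sin^2[3\pi/(4k+2)]$, which exceeds $\sin^2[\pi/(4k-2)]\ge b$ for $k\ge2$.
This is a contradiction.

(2) Every $\lambda_1\in\varLambda_k$ is a double zero of $F_\phi$ for a suitable
$\phi$. Second derivatives are uniformly bounded on $\mathcal A_k$. Hence
$\eps_k(a,b)=O((b-a)^2)$, and $O(\eps^{-1/2})$ ranges suffice.

Conversely, suppose that some $F\in\mathcal A_k$ has a zero of order at least
three at $\lambda\in\varLambda_k$. Its order is at least four, because $F\ge0$.
So $\eps_k(\lambda,\lambda+\Delta)=O(\Delta^4)$ as $\Delta\to0$. On the other
hand, $\ell=\frac12\ln(1/\Delta)+O(1)$ for this range. Theorem~\ref{th:main} and
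Property~\ref{pr:Gamma}(2) give
\begin{equation}
\eps_k(\lambda,\lambda+\Delta)\ge e^{-2n\Gamma}\ge\Delta^{2n\sqrt\lambda+o(1)} .
\end{equation}
Thus $n\sqrt\lambda\ge2$. For $k\ge5$, however,
$n\sqrt\lambda<n\pi/(4k-2)\le11\pi/18<2$. So no such zero exists.

By compactness, $|F(a)|+|F'(a)|+|F''(a)|$ has a positive lower bound over
$F\in\mathcal A_k$ and $a\in\varLambda$. Equivalence of norms on polynomials of
degree at most $n$ gives $|F^{(j)}(a)|(b-a)^j\le C_n\max_{[a,b]}F$. Hence
$\eps_k(a,b)=\Omega((b-a)^2)$ uniformly on $\varLambda$, and
$\Omega(\eps^{-1/2})$ ranges are necessary. $\hfill\blacksquare$

\section{Proof of Theorem \ref{th:ranges}}\label{app:ranges}

Write $b/a=1+\eta$. Then
\begin{equation}
2\ell=\ln\frac{(\sqrt a+\sqrt b)^2}{b-a}\ge\ln\frac4\eta ,
\end{equation}
and the difference between the two sides tends to zero as $\eta\to0$.

(1) For $\eta=4\eps^{1/(2r)}$, Property~\ref{pr:Gamma}(2) gives
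$\Gamma\ge\sqrt a\,\ln(1/\eps)/(4r)$. Insert this in Eq.~(\ref{eq:count}).

(2) Let a range in the cover satisfy $Q\le\kappa/\sqrt b$. Equation
(\ref{eq:count}) gives
\begin{equation}
\frac{\Gamma}{\sqrt b}\ge\frac{\ln(1/\eps)}{4\kappa+2\sqrt b}.
\end{equation}
By Property~\ref{pr:Gamma}(2), $\ell\to\infty$ and $\eta\to0$, uniformly over such
ranges. Property~\ref{pr:Gamma}(3) then gives
$\ln(1/\eta)\ge[\sigma/(2\kappa)-o(1)]\ln(1/\eps)$. Covering an octave takes at
least $\ln2/\max\eta$ ranges, which proves the lower bound.

For the upper bound, fix $y>\sigma/(2\kappa-2-\pi/2)$. Divide the octave into
$\lceil\eps^{-y}\rceil$ ranges of equal ratio. Each has
$\ell=[y/2+o(1)]\ln(1/\eps)$. By Property~\ref{pr:Gamma}(3) and
Eq.~(\ref{eq:count}),
\begin{equation}
\sqrt b\,Q(a,b,\eps)\le\frac{\sigma}{2y}+1+\frac\pi4+o(1),
\end{equation}
which is eventually less than $\kappa$. $\hfill\blacksquare$

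\end{document}
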